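\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}

\begin{document}

\title{Efficient assignment with interdependent values and more than two agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Objects are assigned to agents without money, and each agent's values depend on the independent private signals of the others. Che, Kim and Kojima (2015) constructed a Pareto efficient and Bayesian incentive compatible mechanism for two agents with sufficiently congruent preferences. We treat three or more agents, each of whom may hold any ranking of the objects. If interdependence is weak enough, such a mechanism exists in every linear model and for an open and dense set of smooth interdependence terms. No congruence or single crossing condition is needed. The result for linear models is false with two agents, and neither the weakness of interdependence nor genericity can be dropped.
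\end{abstract}

\section{Introduction}

A department is moving to a new building and must give each of its members an office. Everyone has toured the building and noticed different things: one saw a leak, another heard the elevator through the wall. Members mostly trust their own impressions, but someone who is torn between two offices could be swayed by what a colleague saw. Payments are out of the question. Can the department collect this information and assign the offices so that, once everything is known, no group of members wishes to trade?

The usual procedure is random serial dictatorship, in which an order is drawn by lot and each agent receives her best remaining object. For the outcome to be efficient, ``best'' must be judged using everyone's information, and then an agent gains by talking down the office she wants. \citet{CKK} prove that the difficulty is general: under their regularity conditions, no efficient mechanism is ex post incentive compatible. They also construct an efficient and Bayesian Incentive Compatible (BIC) mechanism for two agents whose preferences satisfy single crossing and are sufficiently congruent. Whether exact efficiency and exact BIC can be reconciled when there are more than two agents has, to our knowledge, remained open.

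We answer this question in a model with $n$ agents, $n$ objects and independent signals of any dimension. An agent's values are the sum of a private term and $\epsilon$ times a term that depends on all signals. For every $n\ge3$ and all sufficiently small $\epsilon$, an efficient BIC mechanism exists if the second term is linear or belongs to a broad class of polynomials (Theorem \ref{thm-poly}). The same holds for an open and dense set of smooth terms (Theorem \ref{thm-generic}). With two agents, by contrast, existence can fail in the simplest linear model for every small $\epsilon>0$ (Theorem \ref{thm-two}). There is no unconditional existence theorem for any $n$: some smooth terms are exceptional, and the bound on $\epsilon$ must depend on the distributions (Theorem \ref{thm-limits}).

Our mechanism is a serial dictatorship in which the lottery over orders responds slightly to the reports. The agent who comes last receives whatever is left. When she has at least two predecessors, the planner can change what is left by changing their order, and this is efficient whatever her own preferences are. The planner can therefore reward or penalize each of her reports. We show that these rewards can be made to cancel the gains from lying exactly, for all agents at once.

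\section{Set up}

Let $N=\{1,\ldots,n\}$ be the set of agents and $O$ a set of $n\ge2$ objects. An assignment is a bijection $\mu:N\to O$. We identify it with the array whose $i$th row is the unit vector $e_{\mu(i)}\in\RR^O$. Agent $i$ privately observes a signal $s_i$ in a compact convex set $S_i\subset\RR^d$, and $S=\prod_iS_i$. Her values for the objects form the vector
$$v_i(s)=u_i(s_i)+\epsilon w_i(s)\in\RR^O,$$
where $u_i$ is bounded and Borel, $w_i$ is continuous, and $\epsilon\ge0$ measures the strength of interdependence. Random signals carry a tilde. Three assumptions are maintained:

\begin{enumerate}
\item The signals $\tilde s_1,\ldots,\tilde s_n$ are independent, and each has a density.
\item The coordinates of $u_i(\tilde s_i)$ are distinct with probability one.
\item Each strict ranking of $O$ is induced by $u_i(\tilde s_i)$ with positive probability.
\end{enumerate}

Distributions and value functions may differ across agents. The leading example is the \emph{standard linear model}, in which $S_i\subset\RR^O$ and
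\begin{equation}\label{eq-linear}
v_{ia}(s)=s_{ia}+\epsilon\sum_{j\ne i}s_{ja}\qquad\text{for every } a\in O.
\end{equation}

A mechanism is a Borel map from $S$ to lotteries over assignments. We write $x_i(s)\in\RR^O$ for the resulting lottery over objects of agent $i$.

\begin{definition}
A mechanism is efficient if, for every $s\in S$, no assignment that it selects with positive probability is Pareto dominated at the values $v(s)$ by another assignment.
\end{definition}

\begin{definition}
A mechanism is BIC if for every $i$, every signal $s_i\in S_i$ and every report $r_i\in S_i$,
\begin{equation}\label{eq-BIC}
\EE\big[v_i(s_i,\tilde s_{-i})\cdot x_i(s_i,\tilde s_{-i})\big]\ge
\EE\big[v_i(s_i,\tilde s_{-i})\cdot x_i(r_i,\tilde s_{-i})\big].
\end{equation}
\end{definition}

Given an order $\rho$ of the agents, let $SD_\rho(s)$ be the assignment that lexicographically maximizes their values at $s$, taken in the order $\rho$. Remaining ties are broken by a fixed list of the assignments.

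\begin{definition}
A priority mechanism draws an order $\rho$ with a probability $\pi_\rho(s)$ that may depend on the reports, and selects $SD_\rho(s)$.
\end{definition}

Every priority mechanism is efficient. Random Serial Dictatorship (RSD) is the case $\pi_\rho\equiv1/n!$, and we denote its lotteries by $x^0_i$.

\section{Efficient mechanisms}

\subsection{Random serial dictatorship}

With private values RSD gives no reason to lie \citep{AS}. Part of this survives when $\epsilon>0$. Let $M=\max_{i,a,s}|w_{ia}(s)|$, and call $s_i$ \emph{firm} if any two coordinates of $u_i(s_i)$ differ by more than $2\epsilon M$. An agent with a firm signal has a strict ranking that the other signals cannot change. Put
$$\delta=\sum_{i\in N}\Pr(\tilde s_i\text{ is not firm}).$$
By Assumption 2, $\delta\to0$ as $\epsilon\to0$.

\begin{lemma}\label{lem-firm}
If all signals in $s_{-i}$ are firm, then $v_i(s)\cdot x_i^0(s)\ge v_i(s)\cdot x_i^0(r_i,s_{-i})$ for all $s_i$ and $r_i$.
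\end{lemma}

Indeed, in any order the objects taken by $i$'s predecessors do not depend on her report, and the truth gets her a best object among the rest. So RSD is BIC up to an error of order $\delta$. The error is enough to destroy the truthful equilibrium, since an agent can change her report considerably without changing her own ranking.

\begin{example}\label{ex-RSD}
Let $n=2$ and $O=\{a,b\}$, with real signals and
\begin{equation}\label{eq-two}
v_{ia}(s)=s_i+\epsilon s_j,\qquad v_{ib}(s)=0\qquad(j\ne i).
\end{equation}
Suppose that signals are uniform on $[-1,1]$ and $0<\epsilon<1$. Under RSD, a report $r>\epsilon$ yields $a$ with probability $(3-\epsilon r)/4$. An agent with $s_i>\epsilon$ is sure to prefer $a$, so she gains by reporting any $r\in(\epsilon,s_i)$.
\end{example}

\subsection{General mechanisms: Two agents}

With two agents it may be that no other mechanism succeeds either.

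\begin{theorem}\label{thm-two}
Let $n=2$, let values be given by (\ref{eq-two}), and let signals be uniform on $[-p,1]$, where $0<p\le1/2000$. For every $\epsilon\in(0,p^2]$, no mechanism is both efficient and BIC.
\end{theorem}

The value of $a$ increases in both signals and responds more to one's own. Thus single crossing does not suffice with two agents, however weak the interdependence and even if lotteries are allowed.

Appendix \ref{app-two} contains the proof. An agent with a slightly negative signal wants $a$ on average, and she can get it about half the time by claiming a positive signal. Efficiency forbids giving her $a$ when the other signal is positive but low, so she must get it disproportionately when the other signal is high. This penalizes high reports by the other agent, and with only two agents there is no way to offset the penalty.

\subsection{General mechanisms: More than two agents}

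A third agent removes the obstruction.

\begin{theorem}\label{thm-poly}
Let $n\ge3$. Suppose that each $w_i$ is a polynomial in $s_{-i}$ whose coefficients are continuous functions of $s_i$. Suppose also that, for at least one agent $j$, no monomial of $w_j$ involves the signals of all $n-1$ other agents. Then for every sufficiently small $\epsilon>0$ there is an efficient and BIC mechanism. It can be taken to be a priority mechanism with $\pi_\rho(s)\to1/n!$, uniformly in $\rho$ and $s$, as $\epsilon\to0$.
\end{theorem}

The hypotheses hold whenever $w$ is linear, with coefficients of any sign, and so in particular in model (\ref{eq-linear}). They also hold whenever $w_i(s)=\sum_{j\ne i}w_{ij}(s_i,s_j)$ with polynomials $w_{ij}$. The theorem is proved in Appendix \ref{app-poly}. Here is an outline for three agents, objects $a,b,c$, and model (\ref{eq-linear}).

\medskip
\noindent\underline{Step 1:} A target.\\
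Imagine giving agent $i$ her RSD lottery when the other signals are firm, and a fixed object otherwise. By Lemma \ref{lem-firm} she would be truthful. These targets are not jointly feasible, but we only need to reproduce the payoffs they generate. The payoff from a report depends on finitely many moments: the expected lottery and its covariances with the other signals. For each report, RSD misses these moments by $O(\delta)$.

\medskip
\noindent\underline{Step 2:} Moving the moments of one agent.\\
Suppose that agent 2 firmly ranks $a\succ b\succ c$ and agent 3 firmly ranks $a\succ c\succ b$. Whatever agent 1 reports, the two orders in which she is last give the following assignments.
\begin{center}
\begin{tabular}{c||c|c|c|}
Order & Agent 1 & Agent 2 & Agent 3\\ \hline
$2,3,1$ & $b$ & $a$ & $c$\\ \hline
$3,2,1$ & $c$ & $b$ & $a$\\ \hline
\end{tabular}
\end{center}
On this event, shift probability $\zeta(s_1)h(s_2,s_3)$ from the second order to the first. The function $h$ selects which moment of agent 1 changes, and $\zeta$ sets the amount for each of her reports.

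\medskip
\noindent\underline{Step 3:} Protecting the other agents.\\
If $\zeta(\tilde s_1)$ has mean zero and is uncorrelated with $\tilde s_1$, the shift leaves all expected payoffs of agents 2 and 3 unchanged. This restriction leaves finitely many ex ante moments to be matched. They can be traded between agents in the states where everyone has the same ranking, provided that the trades add up to zero. Each imbalance is charged to an agent whose incentives it does not affect. For instance, a term proportional to $s_{1a}s_{2a}$ is charged to agent 3.

\medskip
For general value functions, payoffs depend on infinitely many moments and we cannot match them all. Generically this is unnecessary.

\begin{theorem}\label{thm-generic}
Let $n\ge3$, and fix the signal distributions and $u_1,\ldots,u_n$. The conclusion of Theorem \ref{thm-poly} holds for every $w=(w_1,\ldots,w_n)$ in an open and dense subset of $C^2(S;\RR^{N\times O})$.\footnote{This is the space of restrictions to $S$ of twice continuously differentiable functions on $\RR^{nd}$. For a real function, $\|\psi\|_{C^2}$ is the maximum over its domain of $|\psi|+|\nabla\psi|+|\nabla^2\psi|$, using the Euclidean and operator norms. For a vector function we take the maximum over coordinates.}
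\end{theorem}

The proof, in Appendix \ref{app-generic}, uses the shifts of Step 2 to pay each agent according to a small quadratic scoring rule. The gain from lying then needs to be canceled only to first order, because the curvature of the score absorbs the remainder.

Our last result, proved in Appendix \ref{app-limits}, shows that the qualifications in these two theorems cannot be removed.

\begin{theorem}\label{thm-limits}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] There are signal distributions, private terms $u_i$ and a polynomial $w$ such that, for every sufficiently small $\epsilon>0$, no mechanism is both efficient and BIC.
\item[(ii)] For every $\epsilon\in(0,1)$ there are signal distributions, with positive densities on a common cube, for which no mechanism is both efficient and BIC in model (\ref{eq-linear}).
\end{enumerate}
\end{theorem}

\section{Remarks and related literature}

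The closest work is \citet{CKK}, from which we take the problem. Besides the two results described in the introduction, they obtain positive results for approximate versions of the requirements. In Theorems \ref{thm-poly} and \ref{thm-generic} efficiency holds at every profile, and the incentive constraints hold exactly for every type.

When money is available, \citet{JM} show that surplus maximization is generically incompatible with BIC if signals are multidimensional. This does not conflict with Theorem \ref{thm-generic}. Surplus maximization usually determines the assignment, whereas without money many assignments are efficient, and our construction uses that freedom. Limits of ex post implementation are established by \citet{JMMZ} with transfers and by \citet{FNW} without them. \citet{MP} restore incentive compatibility under interdependence through small changes to Vickrey--Clarke--Groves payments when agents are informationally small. Our perturbation of RSD serves a similar purpose without payments.

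Several ingredients of the proofs are known. Probability serves as a substitute for money in \citet{BP}. Charging an imbalance to an agent who cannot influence it is the device of \citet{AGV}, and the quadratic score goes back to \citet{Brier}. Two techniques appear in the study of anonymous binary voting by \citet{AJK}. Their Lemma 2 constrains two-agent interim allocations by exchanging two identically distributed types, as does our Lemma \ref{lem-upper}. Their Lemma 6 restores exact BIC near a limiting environment by a small perturbation that solves the linear incentive equalities. There the types are finite and the argument is a rank computation. Our Lemma \ref{lem-moments} plays the corresponding role for a continuum of reports, subject to efficiency.

Our results have limits. Efficiency is ex post, and RSD can be inefficient ex ante even with private values \citep{BM}. The mechanisms require knowledge of the distributions and value functions, and truthful reporting need not be their only equilibrium. Finally, we do not characterize the distributions for which an efficient BIC mechanism exists at a given large $\epsilon$.

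\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm-two}}\label{app-two}

Suppose that an efficient BIC mechanism exists. The environment is symmetric, so exchanging the agents' roles with probability $1/2$ preserves both properties. Let $x(r,s)$ be the resulting probability that an agent gets $a$ when she reports $r$ and the other reports $s$. Then
\begin{equation}\label{eq-sym}
x(r,s)+x(s,r)=1.
\end{equation}
If $t<0$ and $\epsilon p<s<-t/\epsilon$, the agent with signal $t$ strictly prefers $b$ and the agent with signal $s$ strictly prefers $a$. Efficiency therefore gives
\begin{equation}\label{eq-forced}
x(t,s)=0\qquad\text{whenever } t<0 \text{ and }\epsilon p<s<-t/\epsilon.
\end{equation}
Define
\begin{align*}
X(r)&=\int_{-p}^1x(r,s)\,ds, & D(r)&=\int_{-p}^1\big(s-\tfrac12\big)x(r,s)\,ds,\\
Y(r)&=\int_0^1x(r,s)\,ds, & A(r)&=\int_0^1\big(s-\tfrac12\big)x(r,s)\,ds.
\end{align*}
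These satisfy $Y\le X\le Y+p$ and $A-p\le D\le A$. The payoff of type $t$ from report $r$ is proportional to $(t+\epsilon/2)X(r)+\epsilon D(r)$, so BIC reads
\begin{equation}\label{eq-IC2}
\epsilon\big(D(t)-D(r)\big)\ge(t+\epsilon/2)\big(X(r)-X(t)\big)\qquad\text{for all }t,r.
\end{equation}
Adding this to the same inequality with $t$ and $r$ exchanged shows that $X$ is nondecreasing. It then follows from (\ref{eq-IC2}) that $D$ is nonincreasing on $[-\epsilon/2,1]$.

The next two lemmas give incompatible bounds on
$$I=\int_{-p}^0\big(\tfrac12-t\big)A(t)\,dt,$$
and thereby prove the theorem.

\begin{lemma}\label{lem-upper}
$I\le0$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-upper}:}\\
Since $D$ is nonincreasing on $[0,1]$,
\begin{align*}
0\ge\int_0^1\big(r-\tfrac12\big)D(r)\,dr
={}&\int_0^1\!\!\int_0^1\big(r-\tfrac12\big)\big(s-\tfrac12\big)x(r,s)\,ds\,dr\\
&+\int_{-p}^0\big(t-\tfrac12\big)\int_0^1\big(r-\tfrac12\big)x(r,t)\,dr\,dt.
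\end{align*}
Exchanging $r$ and $s$ and using (\ref{eq-sym}), the first term equals $\frac12\big(\int_0^1(r-\frac12)\,dr\big)^2=0$. By (\ref{eq-sym}) again, the inner integral in the second term is $-A(t)$. Hence the second term is $I$. \hfill\qed

\begin{lemma}\label{lem-lower}
$I>0$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-lower}:}\\
We first bound the averages of $X$ and $D$ over $[0,1]$. By (\ref{eq-sym}), $\int_0^1X\ge\int_0^1Y=\frac12$. Any two values of $D$ differ by at most $1$, so (\ref{eq-IC2}) gives $X(1)-X(s)\le\epsilon/s\le p$ for $s\ge p$. For $s<p$ this difference is at most $2$. Thus the nonnegative function $X(1)-Y(s)$ has integral at most $4p$ over $[0,1]$. Using (\ref{eq-sym}),
$$\int_0^1A(r)\,dr=-\int_0^1\big(s-\tfrac12\big)Y(s)\,ds=\int_0^1\big(s-\tfrac12\big)\big(X(1)-Y(s)\big)\,ds\ge-2p.$$
Therefore $\int_0^1D\ge-3p$.

Now let $t\in[-\epsilon/2,0)$ and put $\beta=\frac12+t/\epsilon\in[0,\frac12)$. Integrating (\ref{eq-IC2}) over $r\in[0,1]$ gives
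$$A(t)\ge D(t)\ge-3p+\beta\Big(\int_0^1X-X(t)\Big).$$
The bracket is nonnegative and is at least $\frac12-Y(t)-p$. Hence
\begin{equation}\label{eq-mimic}
A(t)\ge-3p\qquad\text{and}\qquad A(t)+\beta Y(t)\ge\beta/2-4p.
\end{equation}
By (\ref{eq-forced}), $x(t,\cdot)$ vanishes on $(\epsilon p,\frac12-\beta)$. The integrand below can thus be negative only on $[0,\epsilon p]$ and on $[\frac12-\beta,\frac12+\beta]$, so
$$A(t)-\beta Y(t)=\int_0^1\big(s-\tfrac12-\beta\big)x(t,s)\,ds\ge-\epsilon p-2\beta^2.$$
Together with (\ref{eq-mimic}) this yields
$$A(t)\ge\max\big\{0,\beta\big(\tfrac14-\beta\big)\big\}-3p.$$
For $t\in[-p,-\epsilon/2)$, the function $x(t,\cdot)$ vanishes on $(\epsilon p,\frac12)$, so $A(t)\ge-\epsilon p$.

The weight $\frac12-t$ in $I$ lies in $[\frac12,1]$, and $\int_0^{1/4}\beta(\frac14-\beta)\,d\beta=\frac1{384}$. Since $dt=\epsilon\,d\beta$ and $p\le1/2000$,
$$I\ge\epsilon\Big(\frac1{768}-\frac{3p}{2}-p^2\Big)>0.$$
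\hfill\qed

\subsection{Proof of Theorem \ref{thm-poly}}\label{app-poly}

Let $n\ge3$. For a strict ranking $\sigma$ of $O$, let $R_i(\sigma)$ be the set of signals such that $u_{ia}(s_i)>u_{ib}(s_i)+\eta$ whenever $\sigma$ puts $a$ above $b$. By Assumption 3 we can fix $\eta>0$ so that all these sets have positive probability. We assume from now on that $2\epsilon M\le\eta$. An agent whose signal is in $R_i(\sigma)$ then has ranking $\sigma$, whatever the other signals are.

A \emph{switch} consists of a product set $Q=\prod_mQ_m\subseteq S$ of positive probability and two orders $\rho,\rho'$ such that $SD_\rho$ and $SD_{\rho'}$ are constant on $Q$. If their values are $\mu$ and $\mu'$, the array $\mu-\mu'$ is the \emph{direction} of the switch.

\begin{lemma}\label{lem-switch}
Let $b\ne c$ be objects. The following switches exist, and they do not depend on $\epsilon$ or $w$.
\begin{enumerate}
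\item[(a)] For any ranking $\sigma$ and agents $i\ne j$, a switch on $\prod_mR_m(\sigma)$ whose direction has $e_b-e_c$ in row $i$, $e_c-e_b$ in row $j$, and zeros elsewhere.
\item[(b)] For any agent $i$, a switch with $Q_i=S_i$ whose direction has $e_b-e_c$ in row $i$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-switch}:}\\
(a) When all agents have ranking $\sigma$, the $k$th agent in the order gets the $k$th object. Take an order in which $i$ gets $b$ and $j$ gets $c$, and exchange their positions.

(b) Choose distinct agents $j,l\ne i$ and an object $a\notin\{b,c\}$. Give $j$ a ranking that begins with $a,b$, and give $l$ a ranking that begins with $a,c$. Give the remaining $n-3$ agents rankings whose top objects are distinct and lie outside $\{a,b,c\}$. For $m\ne i$ let $Q_m$ be the corresponding set $R_m(\cdot)$. Both orders begin with the remaining $n-3$ agents. If the order ends with $j,l,i$, these three get $a,c,b$ respectively. If it ends with $l,j,i$, they get $a,b,c$ respectively. Neither outcome depends on $s_i$. \hfill\qed

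\bigskip

An \emph{adjustment} is a finite sum $z(s)=\sum_\ell\varphi_\ell(s)(\mu_\ell-\mu'_\ell)$, where each $\mu_\ell-\mu'_\ell$ is the direction of a switch and $\varphi_\ell$ is a bounded Borel function that vanishes outside the set of that switch. Its \emph{size} is $\sum_\ell\sup|\varphi_\ell|$, and $z_i$ denotes its $i$th row. Suppose that the size is at most $1/n!$. Starting from RSD, move probability $\varphi_\ell(s)$ from $\rho'_\ell$ to $\rho_\ell$ for each $\ell$. This gives a priority mechanism with lotteries $x_i^0+z_i$, in which $|\pi_\rho(s)-1/n!|$ is at most the size. It therefore suffices to find adjustments whose size tends to zero with $\epsilon$ and for which $x^0+z$ satisfies (\ref{eq-BIC}).

A nonzero polynomial vanishes only on a Lebesgue null set. By Assumption 1, the monomials in $s_m$ are thus linearly independent as random variables on every set of positive probability. Order them by degree and apply Gram--Schmidt to obtain polynomials $g_m^0=1,g_m^1,g_m^2,\ldots$ that are orthonormal under the distribution of $\tilde s_m$. Fix an integer $K\ge0$. On any set $Q_m$ of positive probability, the Gram matrix of $g_m^0,\ldots,g_m^K$ is invertible. Hence there are bounded functions $h_m^0,\ldots,h_m^K$ that vanish outside $Q_m$ and satisfy
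\begin{equation}\label{eq-dual}
\EE\big[h_m^q(\tilde s_m)g_m^{q'}(\tilde s_m)\big]=\mathbf 1_{\{q=q'\}}\qquad(0\le q,q'\le K).
\end{equation}
We call them the \emph{duals} on $Q_m$. For $k\in\mathcal K=\{0,\ldots,K\}^N$, write $g^k=\prod_mg_m^{k_m}$ and $g^k_{-i}=\prod_{m\ne i}g_m^{k_m}$.

Let $Z\subset\RR^O$ be the subspace of vectors whose coordinates sum to zero. For a profile $y=(y_i)$ of bounded Borel functions $y_i:S\to Z$, put
$$\|y\|=\max_i\sup_{r_i}\EE\sum_a|y_{ia}(r_i,\tilde s_{-i})|.$$
Below, $C$ denotes constants that do not depend on $y$ or $\epsilon$.

\begin{lemma}\label{lem-moments}
Suppose that $\EE\big[g^k(\tilde s)\sum_iy_i(\tilde s)\big]=0$ for every $k\in\mathcal K$. Then there is an adjustment $z$ of size at most $C\|y\|$ such that
\begin{equation}\label{eq-match}
\EE\big[g^k_{-i}(\tilde s_{-i})\,(z_i-y_i)(r_i,\tilde s_{-i})\big]=0\qquad\text{for all } i,\ r_i\in S_i,\ k\in\mathcal K.
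\end{equation}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-moments}:}\\
We first match the ex ante moments. Let $B^k$ be the array with rows $\EE[g^ky_i]$. Its entries are bounded by $C\|y\|$. Its row sums vanish because $y_i$ takes values in $Z$, and its column sums vanish by hypothesis. The directions in Lemma \ref{lem-switch}(a) span the space of such arrays. Fix $\sigma$, take duals on the sets $R_m(\sigma)$, and let
$$z'(s)=\sum_{k\in\mathcal K}\Big(\prod_mh_m^{k_m}(s_m)\Big)B^k.$$
This is an adjustment of size at most $C\|y\|$. By independence and (\ref{eq-dual}), $\EE[g^kz'_i]=\EE[g^ky_i]$ for all $i$ and $k$.

For each $i$ and each $k\in\mathcal K$ with $k_i=0$, the remaining discrepancy is
$$\zeta_i^k(r_i)=\EE\big[g^k_{-i}(\tilde s_{-i})\,(y_i-z'_i)(r_i,\tilde s_{-i})\big]\in Z.$$
It is bounded by $C\|y\|$. Because the ex ante moments agree,
\begin{equation}\label{eq-orth}
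\EE\big[\zeta_i^k(\tilde s_i)g_i^q(\tilde s_i)\big]=0\qquad(0\le q\le K).
\end{equation}
Fix an object $c$, so that $\zeta_i^k=\sum_{b\ne c}\zeta_{ib}^k(e_b-e_c)$. For each such $i$, $k$ and $b$, add to $z'$ the direction from Lemma \ref{lem-switch}(b) with coefficient
$$\varphi(s)=\zeta_{ib}^k(s_i)\prod_{m\ne i}h_m^{k_m}(s_m),$$
where the duals are now taken on the sets $Q_m$ of that switch. This coefficient is allowed because $Q_i=S_i$.

By (\ref{eq-dual}), the new term adds $\zeta_{ib}^k(r_i)(e_b-e_c)$ to agent $i$'s moment against $g^k_{-i}$ and nothing to her other moments. Its contribution to any moment of an agent $j\ne i$, at any report $r_j$, has a factor $\EE[\zeta_{ib}^kg_i^q]$ with $q\le K$. This factor is zero by (\ref{eq-orth}). The sum $z$ of $z'$ and all the new terms therefore satisfies (\ref{eq-match}), and its size is at most $C\|y\|$. \hfill\qed

\bigskip

We now prove the theorem. Fix an object $c$ and define
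\begin{equation}\label{eq-target}
y_i(s)=\begin{cases}0&\text{if all signals in $s_{-i}$ are firm,}\\ e_c-x_i^0(s)&\text{otherwise.}\end{cases}
\end{equation}
Then $\|y\|\le2\delta$. By Lemma \ref{lem-firm}, the functions $x_i^0+y_i$ satisfy (\ref{eq-BIC}).

Choose $K$ so large that every coordinate of every $v_i(s_i,\cdot)$ lies in the span of the $g^k_{-i}$, $k\in\mathcal K$. Let $j$ be the agent named in the theorem. For $k\in\mathcal K$, let $\iota(k)$ be an agent $i$ with $k_i=0$ if there is one, and let $\iota(k)=j$ otherwise. Put
$$\Delta^k=\EE\Big[g^k\sum_my_m\Big]\in Z,\qquad y'_i=y_i-\sum_{k:\,\iota(k)=i}g^k\Delta^k.$$
By orthonormality, $y'$ satisfies the hypothesis of Lemma \ref{lem-moments}, and $\|y'\|\le C\delta$.

None of the terms subtracted from $y_i$ affects agent $i$'s incentives. If $k_i=0$, the term does not depend on her report. Otherwise $i=j$ and $k_m\ge1$ for all $m$. Each monomial of $v_j(s_j,\cdot)$ omits the signal of some agent $m\ne j$, and $\EE[g_m^{k_m}]=0$. The term then contributes zero to her expected payoff, for every signal and every report. Hence the functions $x_i^0+y'_i$ also satisfy (\ref{eq-BIC}).

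Apply Lemma \ref{lem-moments} to $y'$ to obtain an adjustment $z$ of size at most $C\delta$. By (\ref{eq-match}) and the choice of $K$, the functions $x_i^0+z_i$ and $x_i^0+y'_i$ give the same expected payoff to every type from every report. Thus $x^0+z$ satisfies (\ref{eq-BIC}). Since $\delta\to0$, the theorem follows. \hfill\qed

\subsection{Proof of Theorem \ref{thm-generic}}\label{app-generic}

We keep the notation of Appendix \ref{app-poly}. Polynomials are dense in $C^2(S;\RR^{N\times O})$. It is therefore enough to find, arbitrarily close to any polynomial $\bar w$, a point $w^*$ such that the conclusion holds on an open ball around $w^*$. The union of these balls is then open and dense.

Let $\Lambda$ be the Banach space of profiles $\lambda=(\lambda_i)$ of bounded Borel functions $\lambda_i:S_i\to\RR^{d+1}$, with the supremum norm $\|\lambda\|_\infty$. The next lemma allows us, at $w^*$, to attach to each report any payoff that is affine in the true signal.

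\begin{lemma}\label{lem-affine}
Arbitrarily close to any polynomial $\bar w$ there is a polynomial $w^*$ with the following property. There are adjustments $z^\lambda$, linear in $\lambda\in\Lambda$ and of size at most $C\|\lambda\|_\infty$, such that for all $j$, $s_j$ and $r_j$,
$$\EE\big[z_j^\lambda(r_j,\tilde s_{-j})\big]=0,\qquad
\EE\big[w_j^*(s_j,\tilde s_{-j})\cdot z_j^\lambda(r_j,\tilde s_{-j})\big]=\lambda_j(r_j)\cdot(1,s_j).$$
The constant $C$ may depend on $w^*$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem-affine}:}\\
Choose $K_0$ such that the coordinates of $\bar w$ lie in the span of the $g^k$ with $k\in\{0,\ldots,K_0\}^N$. Choose distinct integers $k(i,q)>K_0$ for $i\in N$ and $q\in\{0,\ldots,d\}$, and let $K$ be the largest of them. Write $s_{i1},\ldots,s_{id}$ for the coordinates of $s_i$, and put $s_{i0}=1$. Fix objects $b\ne c$ and a number $\kappa>0$, and let
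$$w_i^*(s)=\bar w_i(s)+\kappa\sum_{q=0}^ds_{iq}\Big(\prod_{m\ne i}g_m^{k(i,q)}(s_m)\Big)e_b.$$
Then $w^*\to\bar w$ as $\kappa\to0$. The adjustment $z^\lambda$ has one term for each pair $(i,q)$. It uses the switch of Lemma \ref{lem-switch}(b) for $i,b,c$, the duals on the sets of that switch, and the coefficient
$$\kappa^{-1}\lambda_{iq}(s_i)\prod_{m\ne i}h_m^{k(i,q)}(s_m).$$

Consider the contribution of this term to the two expectations for agent $j$. If $j\ne i$, choose a third agent $m$. As a function of $s_m$, each coordinate of $w_j^*$ is a combination of $g_m^0,\ldots,g_m^{K_0}$ and the $g_m^{k(j,q')}$. All of these, including the constant $g_m^0$, are orthogonal to $h_m^{k(i,q)}$. Integrating over $s_m$ shows that both contributions vanish. If $j=i$, then by (\ref{eq-dual}) the first contribution is zero and the second is
$$\lambda_{jq}(r_j)\,s_{jq}\;e_b\cdot(e_b-e_c)=\lambda_{jq}(r_j)\,s_{jq}.$$
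Summing over $q$ proves the lemma. \hfill\qed

\bigskip

Fix such a $w^*$ and let $\|w-w^*\|_{C^2}<\alpha$, where $\alpha\le1$ is chosen below. The constants that follow may depend on $w^*$, but not on $w$, $\alpha$ or $\epsilon$. We take $\epsilon$ small enough that $2\epsilon M\le\eta$ and $\delta\le1$.

Define $y$ by (\ref{eq-target}). Let $y'$ be obtained from $y$ by subtracting the constant $\EE[\sum_my_m]$ from $y_1$. The functions $x_i^0+y'_i$ satisfy (\ref{eq-BIC}). Lemma \ref{lem-moments} with $K=0$ gives an adjustment $z$ of size at most $C\delta$ such that $\xi=z-y'$ satisfies
$$\EE\big[\xi_i(r_i,\tilde s_{-i})\big]=0\quad\text{for all $i$ and $r_i$},\qquad\|\xi\|\le C\delta.$$
Our mechanism will be $x^0+z+z^\lambda=(x^0+y')+(\xi+z^\lambda)$ for a suitable $\lambda$. It suffices to make the second bracket satisfy (\ref{eq-BIC}).

At every report this bracket has mean zero, so $u_i$ contributes nothing to its expected payoff. By Lemma \ref{lem-affine}, the payoff it gives to type $s_i$ from report $r_i$ is $\epsilon$ times
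$$\Pi_i(s_i,r_i)=\lambda_i(r_i)\cdot(1,s_i)+\Gamma_i^\lambda(s_i,r_i),$$
where
\begin{align*}
\Gamma_i^\lambda(s_i,r_i)={}&\EE\big[w_i(s_i,\tilde s_{-i})\cdot\xi_i(r_i,\tilde s_{-i})\big]\\
&+\EE\big[(w_i-w_i^*)(s_i,\tilde s_{-i})\cdot z_i^\lambda(r_i,\tilde s_{-i})\big].
\end{align*}
Differentiating in $s_i$ under the expectation, we obtain a constant $C_1$ such that for all $i$, $r_i$, $\lambda$ and $\lambda'$,
\begin{align}
\big\|\Gamma_i^\lambda(\cdot,r_i)\big\|_{C^2}&\le C_1\big(\delta+\alpha\|\lambda\|_\infty\big),\label{eq-G1}\\
\big\|\Gamma_i^\lambda(\cdot,r_i)-\Gamma_i^{\lambda'}(\cdot,r_i)\big\|_{C^2}&\le C_1\alpha\|\lambda-\lambda'\|_\infty.\label{eq-G2}
\end{align}
No regularity in $r_i$ beyond measurability is used.

For a smooth function $\psi$ on $S_i$, let $T_r\psi=\big(\psi(r)-r\cdot\nabla\psi(r),\,\nabla\psi(r)\big)$. Thus $s_i\mapsto T_r\psi\cdot(1,s_i)$ is the tangent to $\psi$ at $r$, and $|T_r\psi|\le C_2\|\psi\|_{C^2}$ for a constant $C_2$. Put $P(s_i)=|s_i|^2/2$ and $\theta=\sqrt\delta$, and consider the equations
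\begin{equation}\label{eq-fixed}
\lambda_i(r_i)=T_{r_i}\big[\theta P-\Gamma_i^\lambda(\cdot,r_i)\big]\qquad(i\in N,\ r_i\in S_i).
\end{equation}
If $C_1C_2\alpha\le\frac12$, then by (\ref{eq-G2}) the right side is a contraction of $\Lambda$. By (\ref{eq-G1}) and $\delta\le\theta$, its fixed point satisfies $\|\lambda\|_\infty\le C_3\theta$, where $C_3=2C_2\big(C_1+\max_i\|P\|_{C^2(S_i)}\big)$.

Fix $\alpha>0$ so small that also $C_1C_3\alpha\le\frac12$. For small $\epsilon$ we have $C_1\theta\le\frac12$, and then (\ref{eq-G1}) gives $\|\Gamma_i^\lambda(\cdot,r_i)\|_{C^2}\le\theta$. The Hessian of $P$ is the identity, so $\theta P-\Gamma_i^\lambda(\cdot,r_i)$ is convex on $S_i$ and lies above its tangent at $r_i$. By (\ref{eq-fixed}), this says that $\Pi_i(s_i,r_i)\le\theta P(s_i)$, with equality when $r_i=s_i$. Hence $x^0+z+z^\lambda$ satisfies (\ref{eq-BIC}). The size of $z+z^\lambda$ is at most $C\sqrt\delta$, which tends to zero with $\epsilon$. \hfill\qed

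\subsection{Proof of Theorem \ref{thm-limits}}\label{app-limits}

\noindent\textbf{Part (i).}
Fix an object $o$. Signals are $s_i=(t_i,\omega_i)\in[0,1]^O\times[-2,2]$, and
$$u_i(s_i)=t_i,\qquad w_i(s)=\Big(\prod_{m\in N}\omega_m\Big)e_o.$$
The variable $\tilde\omega_i$ is uniform on $[-2,-1]\cup[1,2]$ and independent of $\tilde t_i$. The vector $\tilde t_i$ has a positive density on the cube and lies with probability at least $1-\gamma$ in
$$B=\big\{t:\ t_o\le\tfrac13\text{ and }t_a\ge\tfrac23\text{ for all }a\ne o\big\}.$$
Here $\gamma>0$ is so small that $\gamma+3(2^n+1)n\gamma<\frac12$. Assumptions 1--3 hold. Let $0<\epsilon<2^{-n}/3$, so that an agent with $t_i\in B$ always ranks $o$ strictly last.

Suppose that an efficient BIC mechanism exists. Put $\Omega_i=\prod_{m\ne i}\tilde\omega_m$ and
$$X_i(r)=\EE\big[x_i(r,\tilde s_{-i})\big],\qquad D_i(r)=\EE\big[\Omega_i\,x_{io}(r,\tilde s_{-i})\big].$$
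The payoff of type $(t,\omega)$ from report $r$ is $t\cdot X_i(r)+\epsilon\omega D_i(r)$.

We first show that $D_i$ is constant. Adding the two incentive constraints between $(t,\omega)$ and $(t,-\omega)$ gives
$$\omega\big(D_i(t,\omega)-D_i(t,-\omega)\big)\ge0.$$
The expectation of the left side is $2\EE\big[x_{io}(\tilde s)\prod_m\tilde\omega_m\big]$. Since $\sum_ix_{io}=1$, these expectations sum to zero, so the inequality is an equality almost surely. In particular, there are types with $|\omega|\ge1$ and $t$ arbitrarily close to $0$ for which $D_i(t,\omega)=D_i(t,-\omega)$. Neither $(t,\omega)$ nor $(t,-\omega)$ gains from a report $r$, so
$$\epsilon\,|D_i(r)-D_i(t,\omega)|\le\max_at_a\qquad\text{for every }r.$$
Letting $t\to0$ shows that $D_i$ is constant. Consequently the truthful report of every type $(t,\omega)$ maximizes $t\cdot X_i(r)$.

Fix $i$ and $t\in B$, and choose $\omega^*\in\{-1,1\}$ with $\omega^*D_i\le0$. Consider the type $r^*=(\epsilon t/2,\omega^*)$ and let $L=1-x_{io}(r^*,\tilde s_{-i})$. When $\omega^*\Omega_i>0$, this type ranks $o$ strictly first. If in addition $\tilde t_m\in B$ for all $m\ne i$, efficiency requires that she get $o$. Hence $\EE[L\mathbf 1_{\{\omega^*\Omega_i>0\}}]\le n\gamma$. Since $\EE[\Omega_i]=0$ and $1\le|\Omega_i|\le2^n$,
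$$0\le-\omega^*D_i=\EE[\omega^*\Omega_iL]\le2^nn\gamma-\EE\big[L\mathbf 1_{\{\omega^*\Omega_i<0\}}\big].$$
It follows that $\EE[L]\le(2^n+1)n\gamma$.

For any $\omega$, both $(t,\omega)$ and $r^*$ maximize $t\cdot X_i(r)$. Therefore
$$\tfrac13\big(1-X_{io}(t,\omega)\big)\le t\cdot X_i(t,\omega)-t_o=t\cdot X_i(r^*)-t_o\le\EE[L].$$
This holds for every $t\in B$, so each agent fails to get $o$ with probability at most $\gamma+3(2^n+1)n\gamma<\frac12$. But two agents cannot both get $o$ with probability above $\frac12$.

\bigskip
\noindent\textbf{Part (ii).}
We begin with finitely many signals. Let $O=\{a,b,o_3,\ldots,o_n\}$, $H=26/\epsilon$ and $L=27/(1-\epsilon)$. For agents 1 and 2, the $a$-coordinate of the signal is uniform on $\{-1,1,H\}$, the $b$-coordinate is $0$, and all other coordinates are $-L$. Each agent $m\ge3$ has the single signal $2Le_{o_m}$.

In model (\ref{eq-linear}), agent $m\ge3$ values $o_m$ at $54$ and every other object at no more than $52$. Agents 1 and 2 value each $o_m$ at $-27$, and they value $a$ and $b$ at no less than $-2$. Hence every efficient assignment gives $o_m$ to $m$ for all $m\ge3$. Otherwise we could hand each $m$ her object $o_m$ and divide $a,b$ between agents 1 and 2, letting either of them keep $a$ or $b$ if she already holds it, and this would be a Pareto improvement. Moreover, if the $a$-coordinates of agents 1 and 2 are $1$ and $-1$, the first agent strictly prefers $a$ and the second strictly prefers $b$. Efficiency then gives $a$ to the first, and likewise with the roles exchanged.

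Suppose that a BIC mechanism obeys these restrictions. Symmetrize it between agents 1 and 2, and let $x(r,t')$ be the probability of getting $a$ when one's own reported $a$-coordinate is $r$ and the other's is $t'$. Then (\ref{eq-sym}) holds and $x(1,-1)=1$. The payoff of type $t$ from report $r$ is $\frac13\sum_{t'}(t+\epsilon t')x(r,t')$.

A type $t\in\{-1,1\}$ does not gain by reporting $H$, and $x(H,H)=\frac12$. Hence
$$(t+26)\big(\tfrac12-x(t,H)\big)\le|t+\epsilon|+|t-\epsilon|=2,$$
so both $x(1,H)$ and $x(-1,H)$ exceed $\frac13$. On the other hand, adding the two incentive constraints between types $1$ and $H$ gives $\sum_{t'}x(H,t')\ge\sum_{t'}x(1,t')$. By (\ref{eq-sym}) and $x(1,-1)=1$, this is $2x(1,H)+x(-1,H)\le1$, a contradiction.

It remains to introduce densities. Let every $S_i$ be one cube centered at the origin that contains all the above signals in its interior. With probability $1-\gamma$, draw a signal from the finite distribution and add uniform noise from the ball of radius $\gamma$. With probability $\gamma$, draw it uniformly from the cube. For small $\gamma>0$, Assumptions 1--3 hold and the densities are positive.

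Suppose that efficient BIC mechanisms exist along a sequence $\gamma\to0$. Each induces a mechanism for the finite environment, by adding independent noise to every report. All the preference comparisons used above are strict, so for small $\gamma$ the induced mechanism obeys the same restrictions. Average (\ref{eq-BIC}) over the noise in the true signal and in the report. Removing the noise changes values by $O(\gamma)$, and the draws from the whole cube have probability $O(\gamma)$. The induced mechanism thus satisfies the finite incentive constraints up to $O(\gamma)$. A limit point of these mechanisms is BIC and obeys the restrictions, which we have shown to be impossible. Hence no efficient BIC mechanism exists once $\gamma$ is small enough. \hfill\qed

\end{document}
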